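# Gorenstein dimensions along arbitrary ring homomorphisms, and a counterexample to transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-W. Chen proved that restriction along a totally reflexive ring extension preserves and reflects totally reflexive modules. He conjectured the same for arbitrary Gorenstein projective modules. We prove a change-of-rings formula for Gorenstein dimensions of all modules over arbitrary rings, which contains both his theorem and his conjecture under weaker hypotheses. We also prove converses. Finally, we show that restriction along a finite free extension of commutative artinian local rings can send a totally reflexive module to a module of infinite G-dimension. This answers the transitivity question of Avramov and Foxby in the negative.

## 1. Introduction

Rings are associative, unital and nonzero. Modules are left modules unless stated otherwise, and complexes are graded cohomologically. We write Gpd and Gid for the Gorenstein projective and injective dimensions, and Gdim for the least length of a resolution by totally reflexive modules. A module is $\mathrm{FP}_\infty$ if it has a resolution by finitely generated projective modules.

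Fix a ring homomorphism $\theta\colon S\to R$ and put
$$W=\operatorname{Hom}_S(R,S),\qquad \omega=\operatorname{RHom}_S(R,S),$$
with their natural left $R$-actions. Chen [Ch] asked which $\theta$ have the following property.

> **(T)** An $R$-module is totally reflexive if and only if it is totally reflexive over $S$.

He calls $\theta$ a *totally reflexive extension* if ${}_SR$ is totally reflexive and there is an $R$-$S$-bimodule isomorphism $\operatorname{Hom}_S(R,L)\cong L'$, where $L$ and $L'$ are invertible bimodules over $S$ and $R$ respectively.

### Known results

- Totally reflexive extensions satisfy (T) [Ch, Theorem 3.6]. At the end of that paper Chen conjectures the analogue for all Gorenstein projective modules.
- Ren [Re] and Zhao [Zh] proved the conjecture for Frobenius extensions. Chen and Ren [CR, Theorem 3.2, Proposition 3.7] extended this to faithful Frobenius functors and certain other adjoint pairs of exact functors. For restriction of scalars, all these results require ${}_SR$ to be projective.
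- For a finite quasi-Gorenstein homomorphism of commutative noetherian local rings, $\operatorname{Gdim}_SX=\operatorname{Gdim}_RX+\operatorname{Gdim}_SR$ for finitely generated $X$ [AF, Theorem 7.11]. See [NSW] for a dg version and a converse.
- Liu and Ren [LR, Theorems 1.1 and 3.11] treat finitely generated modules over a finite algebra $R$ over a commutative noetherian ring $S$. There, (T) holds on both sides if and only if ${}_SR$ is totally reflexive and $W$ is projective on both sides. Finiteness of Gdim transfers in both directions on both sides if and only if $\operatorname{Gdim}_SR<\infty$ and $\omega$ is perfect on both sides.

### New results

Our main theorem needs no chain condition, commutativity, projectivity of ${}_SR$ or bimodule isomorphism. Its hypotheses are one-sided, and it applies to all modules.

**Theorem A.** *Suppose that $g=\operatorname{Gdim}_SR$ is finite and that $\omega$ is a perfect complex of left $R$-modules. Let $\mathsf d$ be $\operatorname{Gdim}$ or $\operatorname{Gpd}$ on left modules, or $\operatorname{Gid}$ on right modules.*

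1. *If $R$ lies in the thick subcategory of $\mathsf D(R)$ generated by $\omega$, there is an integer $N$ such that every $R$-module $X$ satisfies*
$$\mathsf d_RX-N\le \mathsf d_SX\le \mathsf d_RX+g .$$
2. *If the $R$-module $\operatorname{Ext}^g_S(R,S)$ is a generator, then every $R$-module $X\neq0$ satisfies*
$$\mathsf d_SX=\mathsf d_RX+g .$$

Infinite values are allowed. Theorem 3.1 gives a version in which ${}_SR$ need not be finitely generated.

**Corollary B.** *Chen's conjecture is true. For every totally reflexive extension, $\operatorname{Gpd}_RX=\operatorname{Gpd}_SX$ and $\operatorname{Gid}_RX=\operatorname{Gid}_SX$ for all left or right $R$-modules $X$.*

The next theorem gives converses. Part (2) answers Chen's question completely for algebras over any commutative ring.

**Theorem C.**

1. *For arbitrary $\theta$, the following are equivalent:*
   - *(T) holds and ${}_SW$ is totally reflexive;*
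   - *${}_SR$ is totally reflexive and ${}_RW$ is a finitely generated projective generator.*
2. *If $S$ is commutative and $R$ is an $S$-algebra, the following are equivalent:*
   - *(a) (T) holds;*
   - *(b) ${}_SR$ is totally reflexive, and every $R$-module that is totally reflexive over $S$ is totally reflexive over $R$;*
   - *(c) $\theta$ is a totally reflexive extension.*
3. *Let $S$ be commutative and let $R$ be an $S$-algebra with ${}_SR$ of type $\mathrm{FP}_\infty$. The hypotheses of Theorem A(1) hold if and only if $\operatorname{Gpd}_RX<\infty\Leftrightarrow\operatorname{Gpd}_SX<\infty$ for all $R$-modules $X$.*

One may ask whether the "only if" half of (T) needs any hypothesis on $\omega$. For finite homomorphisms of commutative noetherian local rings, Avramov and Foxby [AF, Section 4] asked whether $\operatorname{Gdim}_SR<\infty$ and $\operatorname{Gdim}_RM<\infty$ imply $\operatorname{Gdim}_SM<\infty$; see also [LR, Section 3]. To my knowledge this question has remained open. The answer is no.

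**Theorem D.** *Over every field $k$ there are commutative local $k$-algebras $S\subset R$ of dimensions $10$ and $100$, with $R$ free over $S$, and a totally reflexive $R$-module $M$ such that $\operatorname{Ext}^i_S(M,S)\ne0$ for all $i\ge1$. Thus*
$$\operatorname{Gdim}_SR=0,\qquad \operatorname{Gdim}_RM=0,\qquad \operatorname{Gdim}_SM=\infty .$$

The proof of Theorem D, in Section 6, can be read independently.

## 2. Preliminaries

In this section $\mathcal A$ is a module category or the opposite of one. In the second case, "projective" and Gpd mean "injective" and Gid for the original modules. We abbreviate Gorenstein projective to GP.

Let $\mathcal P$ be the class of projective objects, and let ${}^\perp\mathcal P$ be the class of objects $X$ with $\operatorname{Ext}^{>0}(X,\mathcal P)=0$. We use the following standard facts [Ho, Section 2].

- **(F1)** GP objects are closed under extensions, coproducts and direct summands. The Gpd of a coproduct is the supremum of the Gpd of its summands.
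- **(F2)** Let $\mathcal Y\subseteq{}^\perp\mathcal P$. If each $Y\in\mathcal Y$ embeds in a projective object with cokernel in $\mathcal Y$, then all objects of $\mathcal Y$ are GP.
- **(F3)** If two terms of a short exact sequence have finite Gpd, so does the third. We have $\operatorname{Gpd}X\le n$ if and only if one, equivalently every, $n$th syzygy of $X$ is GP. If $X\ne0$ has finite Gpd, then $\operatorname{Gpd}X=\max\{i:\operatorname{Ext}^i(X,\mathcal P)\neq0\}$.

The next two lemmas are variants of known results; compare [SSW] for the first and [Bu, Ve] for the second.

**Lemma 2.1.** *Let $T$ be an acyclic complex with cycles $Z^j$. If $\operatorname{Gpd}T^j\le g$ and $\operatorname{Ext}^{>g}(Z^j,\mathcal P)=0$ for all $j$, then $\operatorname{Gpd}Z^j\le g$ for all $j$.*

*Proof.* Apply the horseshoe lemma to the sequences $0\to Z^j\to T^j\to Z^{j+1}\to0$ and pass to $g$th syzygies. This reduces us to $g=0$.

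Let $\mathcal Y$ consist of the objects $Y$ that fit in an exact sequence $0\to Z^j\to Y\to G\to0$ for some $j$ and some GP object $G$. Then $\mathcal Y\subseteq{}^\perp\mathcal P$, and $\mathcal Y$ contains every $Z^j$.

For such $Y$, the pushout $E$ of $Y\leftarrow Z^j\to T^j$ fits in exact sequences
$$0\to T^j\to E\to G\to0,\qquad 0\to Y\to E\to Z^{j+1}\to0 .$$
Thus $E$ is GP, so it embeds in a projective $P$ with $P/E$ GP. The sequence $0\to Z^{j+1}\to P/Y\to P/E\to0$ shows that $P/Y\in\mathcal Y$. Now apply (F2). ∎

For complexes write $\operatorname{Ext}^i(X,Y)=\operatorname{Hom}_{\mathsf D(\mathcal A)}(X,Y[i])$. Let $\mathsf K_{\mathcal A}$ be the thick subcategory of $\mathsf D(\mathcal A)$ consisting of complexes isomorphic to bounded complexes of projectives. Let $\mathsf G_{\mathcal A}$ be the class of complexes $Y$ that fit in a triangle
$$Z[-m]\to Y\to K\to Z[1-m],\qquad Z\text{ GP},\quad K\in\mathsf K_{\mathcal A},\quad m\in\mathbb Z. \tag{2.1}$$

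**Lemma 2.2.**

1. *For $Y\in\mathsf G_{\mathcal A}$, the integer $m$ in (2.1) can be taken arbitrarily large.*
2. *$\mathsf G_{\mathcal A}$ is a triangulated subcategory.*
3. *An object of $\mathcal A$ lies in $\mathsf G_{\mathcal A}$ if and only if its Gpd is finite.*

*Proof.* (1) Choose an exact sequence $0\to Z\to P\to Z_1\to0$ with $P$ projective and $Z_1$ GP. It gives a morphism $Z_1[-m-1]\to Z[-m]$ with cone $P[-m]$. Compose this with $Z[-m]\to Y$ and use the octahedral axiom.

(2) Closure under shifts is clear. Let $f\colon Y\to Y'$ be a morphism in $\mathsf G_{\mathcal A}$, and mark the data (2.1) for $Y'$ with primes. Take $m$ larger than $m'$ and larger than the top degree of $K'$. Then $\operatorname{Hom}(Z[-m],K')=0$, so $Z[-m]\to Y'$ lifts to $Z'[-m']$.

We have $\operatorname{Hom}(Z[-m],P[-l])=0$ for $P$ projective and $l<m$. So we can keep lifting along the morphisms used in (1) until $m'=m-1$. The lift is then an element of $\operatorname{Ext}^1(Z,Z')$. Its cone is $E[1-m]$, where $E$ is an extension of $Z$ by $Z'$ and hence is GP. The $3\times3$ lemma gives a triangle (2.1) for the cone of $f$.

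(3) "If" follows from (2). Conversely, suppose $X\in\mathcal A$ fits in (2.1), and let $P_Z$ be a projective resolution of $Z$. Then $X$ is isomorphic to the cone of a chain map $K[-1]\to P_Z[-m]$. This cone is a bounded above complex of projectives that agrees with $P_Z[-m]$ in very negative degrees. So a high syzygy of $X$ is a syzygy of $Z$, and is GP. ∎

## 3. The transfer theorem

We treat two settings at once.

- $U\colon\mathcal A\to\mathcal B$ is restriction from left $R$-modules to left $S$-modules, and $V=\operatorname{RHom}_S(R,-)$.
- $\mathcal A$ and $\mathcal B$ are the opposites of the categories of right $R$-modules and right $S$-modules, $U$ is restriction, and $V=-\otimes^{\mathbf L}_SR$.

In both, $U$ is exact and faithful, and $V\colon\mathsf D(\mathcal B)\to\mathsf D(\mathcal A)$ is right adjoint to $U$. Thus
$$\operatorname{Ext}^i_{\mathcal A}(Y,VQ)\cong\operatorname{Ext}^i_{\mathcal B}(UY,Q).\tag{3.1}$$
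In this section $P$ ranges over the projectives of $\mathcal A$, and $Q$ over those of $\mathcal B$.

**Theorem 3.1.** *Let $g\geq 0$ and assume:*

- *(i) $\operatorname{Gpd}UP\le g$ for all $P$;*
- *(ii) the thick subcategory generated by the complexes $VQ$ is $\mathsf K_{\mathcal A}$.*

*Then there is an integer $N$ such that, for all $X\in\mathcal A$,*
$$\operatorname{Gpd}X-N\le\operatorname{Gpd}UX\le\operatorname{Gpd}X+g.$$
*The right-hand inequality is an equality for all $X\ne0$ if moreover:*

- *(iii) every $P$ is a quotient of some $H^g(VQ)$.*

*Proof.* By (i) and Lemma 2.2, $U\mathsf K_{\mathcal A}\subseteq\mathsf G_{\mathcal B}$. By (ii), $V\mathsf K_{\mathcal B}\subseteq\mathsf K_{\mathcal A}$. By (i) and (3.1),
$$\operatorname{Hom}(P,H^i(VQ))\cong\operatorname{Ext}^i(UP,Q)=0\qquad(i>g).$$
Hence $VQ$ is isomorphic to a bounded complex of projectives in degrees $\le g$.

**Step 1: the upper bound.** For GP objects $Z\in\mathcal A$, the last observation gives $\operatorname{Ext}^i(UZ,Q)\cong\operatorname{Ext}^i(Z,VQ)=0$ for $i>g$. Lemma 2.1 therefore applies to $UT$ for every totally acyclic complex $T$ of projectives in $\mathcal A$. So $\operatorname{Gpd}UZ\le g$ for all GP objects $Z$. The upper bound follows by induction on $\operatorname{Gpd}X$, using (F3).

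**Step 2: choice of $N$.** For $N\geq1$ let $\mathcal V_N^1$ be the class of complexes $VQ[j]$ with $|j|\le N$. Let $\mathcal V_N^{t+1}$ consist of the middle terms of triangles $C'\to C\to C''\to C'[1]$ with $C'\in\mathcal V^t_N$ and $C''\in\mathcal V^1_N$. Let $\mathcal C_N$ be the class of direct summands of objects of $\mathcal V_N^N$.

By (ii), the increasing union of the $\mathcal C_N$ is $\mathsf K_{\mathcal A}$. Some $\mathcal C_N$ contains all projectives. Otherwise we could choose projectives $P_N\notin\mathcal C_N$, and their coproduct would lie in no $\mathcal C_N$. Fix such an $N$.

**Step 3: approximations.** Let $Y\in\mathsf D(\mathcal A)$ with $UY\in\mathsf G_{\mathcal B}$. We construct a morphism $u\colon Y'\to Y$ such that:

- the cone of $u$ lies in $\mathsf K_{\mathcal A}$, and hence $UY'\in\mathsf G_{\mathcal B}$;
- $H^0(u)=0$;
- $hu=0$ for every morphism $h$ from $Y$ to an object of $\mathcal V^1_N$.

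Choose a triangle $Z[-m]\to UY\xrightarrow{f}K\to Z[1-m]$ as in (2.1), with $m>N$. Then $H^0(f)$ is a monomorphism. Every morphism $UY\to Q[j]$ with $|j|\le N$ factors through $f$, because $\operatorname{Ext}^{m+j}(Z,Q)=0$.

Let $\tilde f\colon Y\to VK$ be adjoint to $f$. By adjunction, every morphism $Y\to VQ[j]$ with $|j|\le N$ factors through $\tilde f$. Since $f$ factors through $U\tilde f$, and $U$ is exact and faithful, $H^0(\tilde f)$ is a monomorphism. Complete $\tilde f$ to a triangle $Y'\xrightarrow{u}Y\xrightarrow{\tilde f}VK\to Y'[1]$. This $u$ has the three properties.

**Step 4: the lower bound.** Put
$$\mathcal Y=\{X\in{}^\perp\mathcal P:\ \operatorname{Gpd}UX<\infty\}\subseteq\mathcal A .$$
We claim that all objects of $\mathcal Y$ are GP.

For $X\in\mathcal Y$, apply Step 3 repeatedly to get
$$Y_N\xrightarrow{u_N}\cdots\xrightarrow{u_2}Y_1\xrightarrow{u_1}Y_0=X,$$
and let $v$ be the composite. For every $h\colon X\to C$ with $C\in\mathcal V^t_N$ and $t\le N$, we have $hu_1\cdots u_t=0$. Indeed, in the notation of Step 2, $hu_1$ factors through $C'$, and we use induction on $t$. (This is the dual of the ghost lemma; compare [Ro].) By Step 2, it follows that $hv=0$ for every $h\colon X\to P$.

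Let $w\colon X\to K$ be the morphism to the cone of $v$. By the octahedral axiom, we may take $K$ to be a bounded complex of projectives. The map $H^0(w)$ is a monomorphism, and every $X\to P$ factors through $w$ in $\mathsf D(\mathcal A)$.

Since $X\in{}^\perp\mathcal P$, morphisms $X\to K$ in the homotopy category and in the derived category coincide. This is clear for $K=P[j]$, and follows in general by induction on the length of $K$. So $w$ is represented by a chain map. Morphisms $K\to P$ are also represented by chain maps.

Consequently $w^0\colon X\to K^0$ is a monomorphism through which every $X\to P$ factors. Its cokernel therefore lies in ${}^\perp\mathcal P$, and so in $\mathcal Y$ by (i) and (F3). The claim follows from (F2).

Now let $X\in\mathcal A$ have $\operatorname{Gpd}UX=n<\infty$. By (3.1) and Step 2, $\operatorname{Ext}^{i}(X,P)=0$ for $i>n+N$. An $(n+N)$th syzygy of $X$ thus lies in $\mathcal Y$. Hence $\operatorname{Gpd}X\le n+N$.

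**Step 5: equality.** Assume (iii). For each $P$ there is a composite
$$VQ\to H^g(VQ)[-g]\to P[-g]$$
that is an epimorphism on $H^g$. It splits because $P$ is projective. So $\operatorname{Ext}^i(X,P)$ is a direct summand of $\operatorname{Ext}^{i+g}(UX,Q)$.

By Steps 1 and 4, $\operatorname{Gpd}X$ and $\operatorname{Gpd}UX$ are finite simultaneously. If they are finite and $X\neq0$, then (F3) gives $\operatorname{Gpd}UX\ge\operatorname{Gpd}X+g$. ∎

## 4. Proofs of Theorem A and Corollary B

Over any ring, the totally reflexive modules are exactly the GP modules of type $\mathrm{FP}_\infty$. One inclusion holds because Hom out of a finitely generated module commutes with direct sums. For the other, embed such a GP module $X$ in a free module $F$ with GP cokernel. It lies in a finitely generated free summand $F_0$. Then $F_0/X$ is $\mathrm{FP}_\infty$, and it is GP as a summand of $F/X$. Iterating gives the required totally acyclic complex. It follows that
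$$\operatorname{Gdim}X=\begin{cases}\operatorname{Gpd}X&\text{if $X$ is }\mathrm{FP}_\infty,\\ \infty&\text{otherwise.}\end{cases}\tag{4.1}$$

**Proof of Theorem A.** Put $E=\operatorname{Ext}^g_S(R,S)$. In case (2), an epimorphism $E^n\to R$ makes $R[-g]$ a summand of $\omega^n$, as in Step 5. So in both cases
$$\operatorname{thick}(\omega)=\operatorname{thick}(R).\tag{4.2}$$

*The case $\mathsf d=\operatorname{Gpd}$.* We check the hypotheses of Theorem 3.1 in the first setting. Condition (i) follows from (F1). Since ${}_SR$ is $\mathrm{FP}_\infty$, we have $V(S^{(J)})\cong\omega^{(J)}$ for every set $J$. Applying the exact functor $(-)^{(J)}$ to (4.2) gives (ii). If $E$ is a generator, (iii) holds because $H^g(V(S^{(J)}))\cong E^{(J)}$.

*The case $\mathsf d=\operatorname{Gdim}$.* Since ${}_SR$ is $\mathrm{FP}_\infty$, an $R$-module is $\mathrm{FP}_\infty$ over $R$ if and only if it is so over $S$ [Ch, Lemma 3.7]. Combine this with (4.1) and the previous case.

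*The case $\mathsf d=\operatorname{Gid}$.* We use the second setting. For a set $J$, consider the exact contravariant functor
$$\Phi_J=\operatorname{Hom}_{\mathbb Z}\bigl((-)^{(J)},\mathbb Q/\mathbb Z\bigr).$$
The injective right modules over a ring $A$ are the summands of the modules $\Phi_J(A)$.

Let $T$ be a totally acyclic complex of finitely generated projective $S$-modules, and let $I$ be an injective right $S$-module. Then $I\otimes_ST\cong\operatorname{Hom}_{S^{\rm op}}(\operatorname{Hom}_S(T,S),I)$ is acyclic. Hence so is $\operatorname{Hom}_{S^{\rm op}}(I,\Phi_JT)\cong\Phi_J(I\otimes_ST)$. Thus $\Phi_J$ sends totally reflexive modules to Gorenstein injective modules. This gives $\operatorname{Gid}_S\Phi_J(R)\le g$, and (i) follows.

The evaluation morphism
$$\Phi_J(S)\otimes^{\mathbf L}_SR\longrightarrow\Phi_J(\omega)$$
in $\mathsf D(R^{\rm op})$ is an isomorphism. This can be checked over $\mathbb Z$ on a resolution of ${}_SR$ by finitely generated projectives, where it is a termwise isomorphism. Applying $\Phi_J$ to (4.2) now gives (ii). If $E$ is a generator, every injective right $R$-module embeds in some $\Phi_J(E)\cong\operatorname{Tor}^S_g(\Phi_J(S),R)$. This is (iii). ∎

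If both rings are right coherent, Theorem A also holds for the Gorenstein flat dimension of left modules. Indeed, over such rings $\operatorname{Gfd}X=\operatorname{Gid}\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$ [Ho, Proposition 3.11].

**Proof of Corollary B.** Here $g=0$ and $\omega\cong W$. Invertible bimodules are finitely generated projective generators on each side. So, for left $R$-modules,
$$\operatorname{add}W=\operatorname{add}\operatorname{Hom}_S(R,L)=\operatorname{add}L'=\operatorname{add}R.$$
Hence Theorem A(2) applies to $\theta$. It also applies to $\theta^{\rm op}$, since Chen's notion is left-right symmetric [Ch, Proposition 2.4, Lemma 3.4]. ∎

**Example 4.1.** Let $R$ be a finite-dimensional $k$-algebra, and let $B$ be a finitely generated nonprojective $R$-module of finite projective dimension. Consider the projection
$$S=\begin{pmatrix}R&B\\0&k\end{pmatrix}\longrightarrow R.$$
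Then ${}_SR$ is projective and $W\cong R\oplus B$. Theorem A(2) applies with $g=0$, so (T) holds. But $W$ is not projective, so this is not a totally reflexive extension.

Thus Theorem A is strictly stronger than Chen's theorem even for totally reflexive modules over finite-dimensional algebras. The example also shows that the condition on ${}_SW$ in Theorem C(1) cannot be omitted.

## 5. Proof of Theorem C

### Part (1)

The second condition implies the first by Theorem A(2). For the converse we adapt a splitting argument from [LR] and an exact sequence from [CR].

By (T), ${}_SR$ is totally reflexive. Hence $\operatorname{Ext}^i_R(-,W)\cong\operatorname{Ext}^i_S(-,S)$ on $R$-modules. By (T) again, $W$ is totally reflexive over $R$. Choose an exact sequence $0\to W\to P\to W'\to0$ with $P$ finitely generated projective and $W'$ totally reflexive over $R$. Since $\operatorname{Ext}^1_R(W',W)\cong\operatorname{Ext}^1_S(W',S)=0$, the module $W$ is finitely generated projective.

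Next choose an exact sequence of $S$-modules $0\to R\xrightarrow{f}S^n\to Y\to0$ with $Y$ totally reflexive. The adjoint $R$-linear map $\tilde f\colon R\to W^n$ is injective; let $X$ be its cokernel. Comparing the two sequences through the counit $W^n\to S^n$ gives an exact sequence of $S$-modules
$$0\to W^n\to S^n\oplus X\to Y\to0 .$$
Totally reflexive modules are closed under extensions and summands. So $X$ is totally reflexive over $S$, and hence over $R$. Therefore $\operatorname{Ext}^1_R(X,R)=0$, the map $\tilde f$ splits, and $W$ is a generator. ∎

### Part (2)

The implication (c)⇒(a) is Chen's theorem, and (a)⇒(b) is clear.

Assume (b). Now $W$ is an $R$-bimodule, and it is totally reflexive over $S$ because it is the $S$-dual of $R$. Adjunction and reflexivity show that the homotheties $R^{\rm op}\to\operatorname{End}_R(W)$ and $R\to\operatorname{End}_{R^{\rm op}}(W)$ are bijective.

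The last paragraph of Part (1) uses only (b) and the total reflexivity of ${}_SW$. So ${}_RR$ is a summand of some $W^n$. Applying $\operatorname{Hom}_R(-,W)$ shows that $W_R$ is finitely generated projective.

Let $\tau\subseteq R$ be the trace ideal of $W_R$, and let $\mathfrak m$ be a maximal ideal of $S$. Then $W/\mathfrak mW$ is a projective right module over the finite-dimensional algebra $R/\mathfrak mR$, and its endomorphism ring is $R/\mathfrak mR$. So its number of nonisomorphic indecomposable summands equals the number of simple $R/\mathfrak mR$-modules. It is therefore a generator, which means that $\tau+\mathfrak mR=R$.

By Nakayama's lemma, $\tau=R$. Thus $W_R$ is a finitely generated projective generator with endomorphism ring $R$, so $W$ is an invertible bimodule. This gives (c) with $L=S$ and $L'=W$. ∎

### Part (3)

One direction is Theorem A(1). Conversely, assume that finiteness of Gpd transfers in both directions. Taking $X=R$ gives $g=\operatorname{Gdim}_SR<\infty$.

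There is an integer $n\ge0$ such that all $R$-modules $X$ satisfy
$$\operatorname{Gpd}_RX=0\Rightarrow\operatorname{Gpd}_SX\le n,\qquad \operatorname{Gpd}_SX\le g\Rightarrow\operatorname{Gpd}_RX\le n .\tag{5.1}$$
Otherwise a direct sum of counterexamples would contradict the assumption, by (F1).

We use the first setting of Section 3. For a complex $Y$ over a ring $A$, put
$$\delta_A(Y)=\sup\{i:\operatorname{Ext}^i_A(Y,P)\ne0\text{ for some projective $A$-module }P\}.$$
Let $Q$ be a free $S$-module, and let $G$ be a finite totally reflexive resolution of ${}_SR$. Since $S$ is central, $UVQ\cong\operatorname{Hom}_S(G,Q)$. This is a bounded complex of GP modules in degrees $\ge0$. Hence
$$UVQ\in\mathsf G_S,\qquad\delta_S(VQ)\le0.\tag{5.2}$$

**Step 1: $\omega$ is perfect.** Call a complex pseudo-coherent if it is isomorphic to a bounded above complex of finitely generated projectives. Both $\omega$ and $R$ are pseudo-coherent over $S$. So the top cohomology of $\omega$ is finitely generated, and we can cover it by a shift of a finite free $R$-module. The cone is again pseudo-coherent over $S$. Repeating this gives a bounded above resolution $F$ of $\omega$ by finite free $R$-modules.

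Since $\omega$ has no negative cohomology, there is a triangle
$$F^{\ge1}\to\omega\to X\to F^{\ge1}[1],\qquad X=\operatorname{coker}(F^{-1}\to F^0).$$
By (5.2) and Lemma 2.2, $\operatorname{Gpd}_SX<\infty$. Hence $\operatorname{Gpd}_RX<\infty$ and $\omega\in\mathsf G_R$.

Choose a triangle (2.1) for $\omega$ with $m>n$. Its first morphism lies in $\operatorname{Ext}^m_R(Z,\omega)\cong\operatorname{Ext}^m_S(Z,S)$, which vanishes by (5.1). So $\omega\in\mathsf K_R$. Being pseudo-coherent, $\omega$ is perfect. In particular $VQ\in\mathsf K_R$ for all free $Q$.

**Step 2.** *Let $Y\in\mathsf K_R$ with $\delta_S(Y)\le0$. Then $\delta_R(Y)\le n$, and there is a triangle $Y'\to Y\to VQ\to Y'[1]$ with $Q$ free and $\delta_S(Y')\le-1$.*

Choose a triangle (2.1) for $UY$ with $m\ge1$. Then $\delta_S(K)\le0$. So we may take $K$ to be a bounded complex of projectives in degrees $\ge0$, with $Q=K^0$ free.

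Every morphism from $UY$ to a projective module factors through $UY\to K\to Q$. Complete the adjoint morphism $Y\to VQ$ to a triangle. Its long exact sequence, together with (3.1) and (5.2), gives $\delta_S(Y')\le-1$.

The triangle (2.1) also shows that $Y$ has no negative cohomology. Represent $Y$ by a bounded complex of projective $R$-modules, and put $X=\operatorname{coker}(Y^{-1}\to Y^0)$. Since $\delta_S(Y^{\ge1})\le g-1$, the triangle $Y^{\ge1}\to Y\to X\to Y^{\geq1}[1]$ gives $\operatorname{Gpd}_SX\le g$. By (5.1), $\operatorname{Gpd}_RX\le n$. The same triangle then gives $\delta_R(Y)\le n$.

**Step 3.** Start with $Y_0=R[-g]$ and apply Step 2 repeatedly to suitable shifts. We obtain morphisms $Y_t\to Y_0$ in $\mathsf K_R$ with $\delta_S(Y_t)\le-t$ and $\delta_R(Y_t)\le n-t$. Their cones lie in the localizing subcategory generated by $\omega$.

For $t>n+g$, the morphism $Y_t\to R[-g]$ is zero. So $R[-g]$ is a summand of its cone. A compact object in the localizing subcategory generated by a compact object $\omega$ lies in $\operatorname{thick}(\omega)$ [Ne, Lemma 2.2]. Hence $R\in\operatorname{thick}(\omega)$. ∎

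## 6. Proof of Theorem D

We start from a periodic acyclic complex whose dual is not acyclic. This complex is due to Hughes, Jorgensen and Şega [HJS, 2.4]; see also [Ly, Theorem 4.3]. We verify its properties directly. The new step is to tensor it over $k$ with its dual as a $\mathbb Z/2$-graded complex, which keeps the ranks finite.

### The ring $S$

Let $S=k\oplus S_1\oplus S_2$, where $S_1$ has basis $a,b,c,e,u$ and $S_2$ has basis $p,q,r,s$. Define a commutative graded multiplication by
$$ab=-be=p,\qquad ac=-ce=bu=q,\qquad ae=r,\qquad au=c^2=s.$$
All other products of basis elements of positive degree are zero. Triple products of elements of positive degree vanish, so the multiplication is associative. Thus $S$ is a commutative local algebra of dimension $10$.

The matrix
$$d=\begin{pmatrix}a&b\\c&e\end{pmatrix}$$
satisfies $d^2=0$. Multiplying its two columns by the basis of $S_1$ gives:

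| column | $a$ | $b$ | $c$ | $e$ | $u$ |
|---|---|---|---|---|---|
| $(a,c)$ | $(0,q)$ | $(p,0)$ | $(q,s)$ | $(r,-q)$ | $(s,0)$ |
| $(b,e)$ | $(p,r)$ | $(0,-p)$ | $(0,-q)$ | $(-p,0)$ | $(q,0)$ |

These vectors span $S_2\oplus S_2$ in every characteristic. So the image of $d$ has dimension $2+8=10$, which is half of $\dim_kS^2$. Hence $\ker d=\operatorname{im}d$.

The transpose $d^{\mathsf T}$ behaves differently. The second coordinate of any vector in its image lies in the ideal $(b,e)$, which is spanned by $b,e,p,q,r$. So $(0,s)$ lies in $\ker d^{\mathsf T}$ but not in $\operatorname{im}d^{\mathsf T}$.

Let $E$ be the $\mathbb Z/2$-graded complex with both terms $S^2$ and both differentials $d$. Put $E^*=\operatorname{Hom}_S(E,S)$. We have shown that
$$H(E)=0,\qquad H^{\bar0}(E^*)\ne0,\qquad H^{\bar1}(E^*)\ne0.\tag{6.1}$$

### The ring $R$ and the module $M$

Let $R=S\otimes_kS$ and $\theta(x)=x\otimes1$. Then $R$ is a commutative local algebra, free of rank $10$ over $S$. Form the $\mathbb Z/2$-graded tensor product, with the usual signs,
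$$T=E\otimes_kE^* .$$
Both terms of $T$ are free $R$-modules of rank $8$. There are isomorphisms of $\mathbb Z/2$-graded complexes
$$\operatorname{Hom}_R(T,R)\cong E^*\otimes_kE,\qquad \operatorname{Hom}_S(T,S)\cong E^*\otimes_k\operatorname{Hom}_k(E^*,k).$$

The Künneth formula holds for $\mathbb Z/2$-graded complexes of vector spaces, since each is the direct sum of its cohomology and a contractible complex. By (6.1), both $T$ and $\operatorname{Hom}_R(T,R)$ are therefore acyclic. On the other hand,
$$H(\operatorname{Hom}_S(T,S))\cong H(E^*)\otimes_k\operatorname{Hom}_k(H(E^*),k)$$
is nonzero in both parities.

Unfold $T$ to a $2$-periodic $\mathbb Z$-graded complex. It is a totally acyclic complex of finite free $R$-modules, so
$$M=\operatorname{coker}(T^{-1}\to T^0)$$
is totally reflexive over $R$. Since $R$ is free over $S$, the complex $T^{\le0}$ is also a free resolution of $M$ over $S$. Hence
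$$\operatorname{Ext}^i_S(M,S)\cong H^i(\operatorname{Hom}_S(T,S))\ne0\qquad\text{for all }i\ge1,$$
and $\operatorname{Gdim}_SM=\infty$. ∎

**Corollary 6.1.** *Finite local homomorphisms of finite G-dimension are not closed under composition.*

*Proof.* Consider $S\to R\to R\ltimes M$, where the last ring is the trivial extension. For each of the two maps, the target is totally reflexive over the source. But $R\ltimes M$ has $M$ as an $S$-direct summand, so $\operatorname{Gdim}_S(R\ltimes M)=\infty$. ∎
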